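# Exact volume law for the entanglement negativity of analogue Hawking radiation with backscattering, dispersion and thermal noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement across a sonic horizon distinguishes Hawking radiation from amplified classical noise. A recent numerical study of a reflectionless, dispersionless black hole at zero ambient temperature found that the logarithmic negativity grows linearly with region size. The fitted coefficient was $\kappa/8$, where $\kappa$ is the surface gravity. We prove a limit theorem that gives the volume term exactly for stationary Gaussian scattering states and arbitrary finite unions of intervals. It establishes the fitted law and extends it to backscattering, to thermal phonons and, under stated regularity conditions, to Bogoliubov dispersion. Backscattering replaces the single coefficient by three and creates extensive entanglement between regions that both lie behind the horizon. We also bound the interior–exterior coefficient of the hydrodynamic condensate in closed form, uniformly in the monotone flow profile and in the temperature of the incoming phonons. At upstream Mach number $3/4$ this coefficient always exceeds $95\%$ of $\kappa/8$.

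---

*Introduction.* A horizon emits quanta that are entangled with partners in its interior [1,2]. Sonic horizons [3] make both members of a pair accessible, and their correlations have been measured in Bose–Einstein condensates [4]. Since these experiments record spatial images, one would like to know how much entanglement two given regions share.

Chandran and Fischer [5] studied this question numerically for a conformal field in the Unruh state. They found a volume term in the logarithmic negativity and fixed its form by fitting, leaving backscattering, dispersion and thermal occupation open. Van de Graaf and Stoof [6] then found, also numerically, a volume law for the entropy of a dispersive black hole.

More is known in frequency space. The entanglement of the outgoing modes at fixed frequency was analysed in [7,8]. Its frequency integral was introduced as an entanglement rate for optical beams in [9], and was evaluated numerically for black holes in thermal baths in [10]. In real space, counting shared pairs is the quasiparticle picture of quantum quenches [11,12], and fermions crossing an impurity obey a related volume law [13]. The Szegő theorem for symplectic eigenvalues [14] does not justify such counting near a black hole. There the state is not translation invariant, correlated modes move at different speeds, and the squeezing diverges at low frequency.

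In this Letter we prove a real-space formula that covers all of these features, and we derive its consequences for Hawking radiation. The proofs are in the Supplemental Material (SM).

*Scattering setup.* We set $\hbar=k_B=1$. The condensate flows to the left, and is supersonic for $x<0$ and subsonic for $x>0$. Its phase and density fluctuations form a canonical pair, $[\hat\varphi(x),\hat\pi(y)]=i\delta(x-y)$, in a Gaussian state of zero mean. Far away on the side $\sigma=\pm$ they approach the plane-wave fields

$$
\begin{pmatrix}\hat\varphi^\sigma\\ \hat\pi^\sigma\end{pmatrix}
=\int\frac{dk}{\sqrt{4\pi}}
\begin{pmatrix}s_\sigma^{-1/2}\\ -i\,s_\sigma^{1/2}\end{pmatrix}
e^{ikx}\,\hat b_\sigma(k)+{\rm h.c.}\tag{1}
$$

Here $s_\sigma\propto|k|/\sqrt{1+k^2\xi_\sigma^2/4}$, and the laboratory frequency is

$$\omega_\sigma(k)=-v_{0\sigma}k+c_\sigma|k|\sqrt{1+k^2\xi_\sigma^2/4}.$$

The hydrodynamic theory has healing length $\xi_\sigma=0$.

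A *channel* $a$ is a maximal interval of $k\neq0$, on one side, on which $\omega_\sigma$ and the group velocity $v_a=\omega_\sigma'$ have fixed signs. We parametrize it by $\omega=|\omega_\sigma(k_a)|$ and put $\hat b_a(\omega)=|v_a|^{-1/2}\hat b_\sigma(k_a)$. Let $\varsigma_a={\rm sgn}\,\omega_\sigma$. We write $\hat\beta_a=\hat b_a$ if $\varsigma_a=1$, and $\hat\beta_a=\hat b_a^\dagger$ otherwise.

There are three outgoing channels: the Hawking mode H outside, and the negative-energy partner P and the companion C inside.

Write $\|\hat X\|^2=\langle\{\hat X,\hat X^\dagger\}\rangle$ and $\hat Y=(\partial_x\hat\varphi,\hat\pi)$, and let $|f|_r$ be the Sobolev norm of order $r$. We call the state a *regular scattering state* if three conditions hold.

**(i) Bounded noise.** For some $r$, the smeared fields obey $\|\hat Y(f)\|,\ \|\hat Y^\pm(f)\|\le{\rm const}\cdot|f|_r$.

**(ii) Free asymptotics.** For smooth $f$ of compact support, $\|(\hat Y-\hat Y^\pm)(f(\cdot-y))\|\to0$ as $y\to\pm\infty$.

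**(iii) Stationarity.** We have $\langle\hat\beta_a\hat\beta_b\rangle=0$ and

$$
\langle\{\hat\beta_a(\omega),\hat\beta_b^\dagger(\omega')\}\rangle=G_{ab}(\omega)\,\delta(\omega-\omega'),\qquad
[\hat\beta_a(\omega),\hat\beta_b^\dagger(\omega')]=K_{ab}(\omega)\,\delta(\omega-\omega').\tag{2}
$$

The matrices $G$ and $K$ are continuous for $\omega>0$, except at finitely many frequencies. Among outgoing channels, and among incoming ones, $K_{ab}=\varsigma_a\delta_{ab}$.

Our main examples have the Lagrangian

$$
\mathcal L=\frac{z(x)}{2}\left[\frac{(\partial_t\varphi-v_0\partial_x\varphi)^2}{c(x)}-c(x)(\partial_x\varphi)^2\right].\tag{3}
$$

The sound speed rises smoothly and monotonically, with bounded slope, from $c_L>0$ to $c_R$. The horizon is at $c(0)=v_0$, and $\kappa=c'(0)>0$.

The choice $z=1$, in the Unruh state, is the *conformal model* of [5]. The choice $z\propto1/c$ is the *hydrodynamic model*, which retains the effective potential responsible for backscattering [15]. In that model we take $c$ constant outside a bounded interval and give the incoming phonons any laboratory-frame temperature $T$.

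For both models we verify everything the proof requires. For the dispersive Bogoliubov theory [16], we assume (i) and (iii) and deduce (ii) (SM, Secs. I and II.E).

*Negativity on a Nyquist lattice.* With $w_j(x)={\rm sinc}[\pi(x/\epsilon-j)]$, the pixel variables

$$\hat\varphi_j=\epsilon^{-1}\int w_j\,\hat\varphi\,dx,\qquad \hat\pi_j=\int w_j\,\hat\pi\,dx$$

are exactly canonical [17]. In a homogeneous region this is the ultraviolet prescription of [5]. Near the horizon it differs, because we limit the wave number and not the frequency. This guarantees a legitimate quantum state.

Let $A=L\mathsf A$ and $B=L\mathsf B$, where $\mathsf A$ and $\mathsf B$ are disjoint finite unions of bounded intervals. The regions may touch and may contain the horizon. Phases are measured relative to any one pixel outside $A\cup B$ within a distance $O(L)$, so no infrared cutoff is needed.

Let $\gamma_{mn}=\langle\{\hat Q_m,\hat Q_n\}\rangle$ be the covariance matrix of the pixel variables in $A\cup B$. Let $\bar\nu_j$ be the symplectic eigenvalues of its partial transpose. The logarithmic negativity is [18]

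$$
\mathcal E_N=\sum_j\max(0,-\ln\bar\nu_j).\tag{4}
$$

*Volume law for scattering states.* A quantum in channel $a$ that crosses the horizon region at time $-\tau$ is at $v_a(\omega)\tau$ at time zero. Let $A_{\omega\tau}$ be the set of channels with $|k_a(\omega)|<\pi/\epsilon$ for which this point lies in $A$, on the channel's own side. Define $B_{\omega\tau}$ in the same way. These sets contain outgoing channels for $\tau>0$ and incoming ones for $\tau<0$.

For disjoint sets of channels $X$ and $X'$, let $E_{X|X'}(\omega)$ be their logarithmic negativity in the few-mode Gaussian state specified by $G(\omega)$. It is zero if either set is empty.

**Theorem.** *For every regular scattering state, and for the conformal model with any profile as above,*

$$
\boxed{\ \mathcal E_N=\int_0^\infty\frac{d\omega}{2\pi}\int_{-\infty}^{\infty}d\tau\;E_{A_{\omega\tau}|B_{\omega\tau}}(\omega)+o(L)\ }\tag{5}
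$$

*as $L\to\infty$ at fixed $\epsilon$. The von Neumann entropy of $A$ obeys the same formula, with the entropy of the modes $A_{\omega\tau}$ as integrand.*

The integral is exactly proportional to $L$. As $\epsilon\to0$ it increases to the integral without the band restriction, because discarding modes cannot raise the negativity.

For independent thermal inputs only $\tau>0$ contributes. Two exterior regions then share no extensive negativity, since H is the only outgoing channel there.

*Entanglement scaling without backscattering.* Consider the bipartition of [5], with $A=[-L/2,x)$ and $B=[x,L/2]$. The velocities are

$$v_{\rm H}=c_R-v_0,\qquad v_{\rm P}=c_L-v_0,\qquad v_{\rm C}=-c_L-v_0.$$

A quantum leaves the window after a time $\tau_a=L/(2|v_a|)$, and we put $\tau_*=\min(\tau_{\rm H},\tau_{\rm P})$. We also put $\tau_x=x/v_{\rm H}$ for $x\ge0$, and $\tau_x=x/v_{\rm P}$ for $x<0$.

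In the conformal model C decouples and $E_{\rm H|P}=\ln\coth(\pi\omega/2\kappa)$. The pair is shared precisely when $\tau_x<\tau<\tau_*$. Equation (5) therefore gives

$$
\mathcal E_N=\left[\frac\kappa8-\frac{\kappa}{\pi^2}\,\chi_2\!\left(e^{-\pi\omega_\epsilon/\kappa}\right)\right](\tau_*-\tau_x)_++o(L).\tag{6}
$$

Here $y_+=\max(y,0)$, $\omega_\epsilon=\pi\min(v_{\rm H},|v_{\rm P}|)/\epsilon$, and $\chi_2(y)=\sum_{k\ {\rm odd}}y^k/k^2$ is Legendre's chi function.

Where it is positive, the leading term is the expression fitted in [5]. The coefficient $\kappa/8$ is thus exact, and its regulator dependence is exponentially small in $1/\epsilon$.

*Entanglement scaling with backscattering and dispersion.* For vacuum input, every integrand in (5) is fixed by the two emission spectra $n_{\rm H}(\omega)$ and $n_{\rm C}(\omega)$. With $n_{\rm P}=n_{\rm H}+n_{\rm C}$, the standard three-mode algebra (cf. [8]) gives

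$$
\begin{aligned}
E_{a|\text{other two}}&=2\,{\rm arsinh}\sqrt{n_a},\qquad E_{\rm H|C}=0,\\
E_{a|\rm P}&=-\ln\!\left[1+n_a+n_{\rm P}-\sqrt{(n_a+n_{\rm P})^2+4n_a}\right]\quad(a={\rm H,C}).
\end{aligned}\tag{7}
$$

Equations (5) and (7) determine the volume term for any pair of regions, with or without dispersion.

In the Bogoliubov theory the channel P ends at a frequency $\omega_{\max}$. Above it the integrand vanishes at every temperature. The volume term is therefore strictly independent of $\epsilon$ once the band contains the outgoing wave numbers with $\omega<\omega_{\max}$.

In the hydrodynamic model the velocities are constant, and the result involves only the rates $R_{X|X'}=\int_0^\infty E_{X|X'}\,d\omega/2\pi$. Suppose $|v_{\rm C}|\ge v_{\rm H}$, as for all parameters used in [5]. As $\epsilon\to0$, the volume term at any temperature becomes

$$
\begin{aligned}
\mathcal E_N^{\rm vol}={}&R_{\rm H|PC}\,(\tau_{\rm C}-\tau_x)_+
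+R_{\rm H|P}\,\big(\tau_*-\max[\tau_x,\tau_{\rm C}]\big)_+\\
&+\Theta(-x)\,R_{\rm C|HP}\,\big(\min[\tau_x,\tau_{\rm C}]-x/v_{\rm C}\big).
\end{aligned}\tag{8}
$$

This differs from (6) in two ways. The slope changes at $\tau_x=\tau_{\rm C}$, and the last term stays extensive for deep interior cuts, where (6) vanishes.

Entanglement is also extensive within the interior alone. If $B$ is shortened to $[x,0]$ with $x<0$, the volume term is

$$R_{\rm C|P}\,\big(\min[\tau_x,\tau_{\rm C}]-x/v_{\rm C}\big).$$

For vacuum input, (7) shows that $R_{\rm C|P}>0$ whenever companions are emitted.

The companion terms are of first order in the reflection amplitude. As an illustration, take $T=0$, a constant exterior transmission probability $\Gamma=\cos^2\phi$, and no interior scattering. Then

$$
R_{\rm H|PC}=\frac\kappa8-\frac{\kappa\phi^2}{2\pi^2},\qquad
R_{\rm C|HP}=\frac{\kappa\,\phi(\pi-\phi)}{2\pi^2}.\tag{9}
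$$

At $\Gamma=48/49$ the Hawking flux drops by only $2\%$, yet $R_{\rm C|HP}\approx0.17\,(\kappa/8)$.

*Robustness against thermal phonons.* In the hydrodynamic model, for every profile and every $T\ge0$,

$$
\boxed{\ \frac{\kappa}{16}+\frac{\kappa}{2\pi^2}\,\chi_2(2\Gamma_0-1)\ \le\ R_{\rm H|PC}\ \le\ \frac\kappa8,\qquad
\Gamma_0=\frac{4c_Rv_0}{(c_R+v_0)^2}.\ }\tag{10}
$$

Ref. [10] observed numerically that a black hole keeps producing entanglement in a hot bath. Equation (10) gives an explicit floor that holds at all temperatures. For a constant transmission $\Gamma_0$, the floor is attained as $T\to\infty$. For the flow $v_0/c_R=3/4$ studied in [5], it exceeds $0.95\,(\kappa/8)$.

This robustness requires that the companion be recorded. For constant $\Gamma<1$ and no interior scattering, the rate without the companion obeys

$$
R_{\rm H|P}\le\frac{\kappa}{\pi^2}\,\chi_2\!\left(\Gamma^{\pi T/\kappa}\right),\tag{11}
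$$

which vanishes exponentially at large $T$. The companion carries a record of the thermal noise reflected into H, and access to that record allows the noise to be cancelled.

A symmetric window loses most companions. For $c_L/c_R=1/2$ and $v_0/c_R=3/4$ one has $\tau_{\rm C}=\tau_*/5$. It is better to choose $A=[-L_-,x)$ and $B=[x,L_+]$, with $x\ge0$ and $L_-/|v_{\rm C}|\ge L_+/v_{\rm H}$. Every Hawking quantum in $B$ then has both P and C in $A$, so that

$$
\mathcal E_N^{\rm vol}=R_{\rm H|PC}\,\frac{L_+-x}{v_{\rm H}}.\tag{12}
$$

The bound (10) now protects the entire volume term.

*Discussion.* Equation (5) reduces the extensive negativity of a stationary horizon to its scattering data. It proves the law fitted in [5] and determines how backscattering, dispersion and temperature change it. Its entropy version gives the coefficient of the kind of volume law seen in [6]. In the conformal model it reproduces the known entropy rate $\kappa/12$ [19]. For experiments, (10) and (12) show that the interior should be imaged over a length at least $|v_{\rm C}|/v_{\rm H}$ times that of the exterior.

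The theorem concerns Gaussian fluctuations and gives no rate for the $o(L)$ remainder. In (10), $T$ is the temperature of the incoming long-wavelength phonons, while the horizon modes remain in the Kruskal vacuum. In a condensate this requires the short-wavelength precursors of the Hawking quanta to be unpopulated. If they are populated, (5) still applies with the corresponding $G(\omega)$, but (10) need not hold.

---

# Supplemental Material

The symbol $\lesssim$ denotes inequality up to a constant independent of $L$ and of the test function.

## I. Black-hole models

### A. Conformal model

Define

$$u=t-\int \frac{dx}{c-v_0},\qquad v=t+\int \frac{dx}{c+v_0},\qquad U={\rm sgn}(x)\,e^{-\kappa u},$$

with the integration constants chosen so that $U$ is smooth at $x=0$. On the slice $t=0$, both $W=U$ and $W=v$ have $W'>0$ and bounded $W''/W'$. In particular, $U''/U'=(\kappa-c')/(c-v_0)$.

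The Unruh state is the product of the chiral vacua of $\hat j_U=(\partial_x\hat\varphi-\hat\pi)/2$ and $\hat j_v=(\partial_x\hat\varphi+\hat\pi)/2$ in these coordinates. Hence

$$
\|\hat j_W(f)\|^2=\frac1{4\pi}\iint dx\,dy\,|f(x)-f(y)|^2\,\frac{W'(x)W'(y)}{[W(x)-W(y)]^2}.\tag{S1}
$$

For $|x-y|\le1$ the kernel is $\lesssim(x-y)^{-2}$, so this region contributes $\lesssim\int|f'|^2$. The integral of the kernel over $|y-x|>1$ is at most

$$
\frac{W'(x)}{W(x+1)-W(x)}+\frac{W'(x)}{W(x)-W(x-1)}\lesssim1,
$$

so the remaining region contributes $\lesssim\int|f|^2$. This proves (i) for $\hat Y$, with $r=1$.

Let $\hat d(\omega)$ and $\hat p(\omega)$ be the $u$-modes just outside and just inside the horizon. Up to phases, the pair $(\hat d,\hat p^\dagger)$ has [2,15]

$$
G=\begin{pmatrix}\nu&\sqrt{\nu^2-1}\\ \sqrt{\nu^2-1}&\nu\end{pmatrix},\qquad \nu=1+2\bar n=\coth\frac{\pi\omega}{\kappa}.\tag{S2}
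$$

In this model $\hat b_{\rm H}=\hat d$ and $\hat b_{\rm P}=\hat p$, while C is the freely transmitted incoming mode. Thus (iii) holds.

Slowly decaying tails of $c$, such as those of the arctangent profile in [5], can violate (ii). We treat them in Sec. II.E.

### B. Hydrodynamic model

On either side of the horizon, a mode of frequency $\omega$ obeys $(z\varphi')'+\omega^2z\varphi=0$. Here primes denote derivatives with respect to $x_*=(v-u)/2$. The amplitudes $\phi_\pm=\sqrt z\,(\varphi\pm\varphi'/i\omega)$ satisfy

$$
\phi_\pm'=\pm i\omega\phi_\pm+\tfrac12(\ln z)'\,\phi_\mp .
$$

After the free phases are removed, the transfer matrix lies in $SU(1,1)$ and is continuous in $\omega$. By Grönwall's inequality its norm is at most $e^\rho$, where $\rho=\frac12\int|d\ln z|$. Its diagonal entries therefore have modulus at most $\cosh\rho$.

In the exterior $e^{2\rho}=c_R/v_0$, so the transmission probability obeys

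$$
\Gamma(\omega)\ge{\rm sech}^2\rho=\Gamma_0.\tag{S3}
$$

This is a bound of the type derived in [20], and $\Gamma_0$ is the known zero-frequency value [15].

Let $\hat e$ be the incoming phonon, with occupation $n_{\rm in}=(e^{\omega/T}-1)^{-1}$. Up to phases,

$$
\hat b_{\rm H}=\sqrt\Gamma\,\hat d-\sqrt{1-\Gamma}\,\hat e,\qquad
\hat e'=\sqrt{1-\Gamma}\,\hat d+\sqrt\Gamma\,\hat e.\tag{S4}
$$

The interior transfer matrix maps $(\hat e',\hat p^\dagger)$ to $(\hat b_{\rm C},\hat b_{\rm P}^\dagger)$. It is uniformly bounded, so all occupations are $O(1+1/\omega)$. This gives (iii) and, through (1), condition (i) for $\hat Y^\pm$.

Outside a bounded interval $\hat Y=\hat Y^\pm$, which gives (ii). By a partition of unity, it remains to prove (i) for test functions supported in one fixed bounded interval.

Write such an observable as $\int(\theta\hat\pi+\psi\,\partial_x\hat\varphi)\,dx$, with $\theta$ and $\psi$ real. Put $f_{1,2}=\sqrt z\,\theta\mp\psi/\sqrt z$ and $V=e^{\kappa v}$. The observable is conserved if the test functions evolve by

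$$
\partial_Vf_1=\tfrac12(\partial_V\ln z)f_2,\qquad \partial_Uf_2=\tfrac12(\partial_U\ln z)f_1.\tag{S5}
$$

The state assigns to it the Kruskal-vacuum variance of $f_1$ on the past horizon $V=0$, plus the thermal variance of $f_2$ at past null infinity.

The coefficient $z$ is a smooth function of $UV$, and the backward solution vanishes for $U$ below some $U_0<0$. The solution is therefore smooth up to $V=0$, with $f_2=O(V)$ on bounded ranges of $U$.

In the exterior $z$ depends only on $v-u$, so (S5) gives

$$\partial_vf_1^2+\partial_uf_2^2=0.$$

Integrate this identity over the part of $\{u<0\}$ with $t\le0$, and repeat for the solution $\partial_tf_{1,2}$. The flux through $u=0$ is finite because $f_2=O(V)$. It follows that $f_1$ on $\{V=0,\ u<0\}$ and $f_2$ at past null infinity have finite first Sobolev norms in $u$ and $v$, respectively.

These norms control the thermal variances. After a smooth cutoff, the remaining part of $f_1|_{V=0}$ is smooth and compactly supported in $U$, so its variance is also finite. Each estimate involves finitely many derivatives of the initial data, which proves (i).

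### C. Bogoliubov theory

Here we assume (i) and (iii). They describe a stable flow with bounded long-wavelength noise, consistent with the $1/\omega$ growth of the occupations found in [16].

Suppose that the background is homogeneous outside a bounded interval. There $\hat Y-\hat Y^\pm$ contains at most one evanescent wave per frequency. For large $|y|$ the squared norm in (ii) then has the form

$$\int d\omega\,\varrho_f(\omega)\,e^{-2|y\,{\rm Im}\,k(\omega)|},\qquad \varrho_f\ge0.$$

It is finite by (i) and tends to zero by dominated convergence. Hence (ii) holds.

## II. Proof of the volume law

We set $\epsilon=1$. Let $N=L(|\mathsf A|+|\mathsf B|)+O(1)$ be the number of pixels, and define $\hat Y_j=(\hat\varphi_{j+1}-\hat\varphi_j,\ \hat\pi_j)$. The first component is $\partial_x\hat\varphi$ smeared with $\int_0^1w_j(x-s)\,ds$.

All Sobolev norms are equivalent on band-limited functions. Moreover, (i) extends (ii) to these functions by density. Thus

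$$
\Big\|\sum_jh_j\cdot\hat Y_j\Big\|,\ \Big\|\sum_jh_j\cdot\hat Y^\pm_j\Big\|\lesssim|h|_{\ell^2},\qquad
\lim_{j\to\pm\infty}\|\hat Y_j-\hat Y_j^\pm\|=0.\tag{S6}
$$

### A. Negativity as an eigenvalue count

For a complex linear combination $\hat X=\hat X_A+\hat X_B$ of the pixel variables, and for $\lambda>0$, define the Hermitian form

$$
q_\lambda=\|\hat X_A+\hat X_B\|^2-\lambda[\hat X_A,\hat X_A^\dagger]+\lambda[\hat X_B,\hat X_B^\dagger].\tag{S7}
$$

Its matrix is $\gamma-i\lambda(\Omega_A\oplus-\Omega_B)$, where $\Omega$ denotes the symplectic matrix.

Reverse the momenta in $B$ and apply Williamson's theorem. The form is then congruent to $\bigoplus_j{\rm diag}(\bar\nu_j-\lambda,\ \bar\nu_j+\lambda)$. Let $N_\pm(\lambda)$ be its numbers of positive and negative eigenvalues. We obtain

$$
N_-(\lambda)=\#\{\bar\nu_j<\lambda\},\qquad \mathcal E_N=\int_0^1\frac{d\lambda}{\lambda}\,N_-(\lambda).\tag{S8}
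$$

For $B=\emptyset$, the difference $N_+-N$ counts the ordinary symplectic eigenvalues above $\lambda$. The entropy is then

$$
\mathcal S=\frac12\int_1^\infty d\lambda\,\ln\frac{\lambda+1}{\lambda-1}\,\big[N_+(\lambda)-N\big].\tag{S9}
$$

The same identities hold for the few-mode state on $A_{\omega\tau}\cup B_{\omega\tau}$. We call its form $q_\lambda^{\omega\tau}$.

### B. Uniform control of strongly squeezed modes

Let $M(\Lambda)$ be the number of eigenvalues of $\gamma$ above $\Lambda\ge1$. We claim that, uniformly in $\Lambda$,

$$
M(\Lambda)\lesssim L\,\Lambda^{-1/3}.\tag{S10}
$$

Cover $A\cup B$ by $O(1+L/b)$ blocks of $b$ consecutive sites. Restrict $\gamma$ to vectors whose phase components sum to zero in each block. This removes at most one dimension per block.

On this subspace each phase can be referred to the first site of its block. By (S6) and the triangle inequality, these phase differences have variance $\lesssim b^2$. The restricted form therefore has trace $\lesssim Lb^2$, and

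$$
M(\Lambda)\lesssim1+L/b+Lb^2/\Lambda .
$$

Choose $b=\lceil\Lambda^{1/3}\rceil$. Since ${\rm Tr}\,\gamma\lesssim L^3$, we have $M=0$ unless $\Lambda\lesssim L^3$. In that range $1\lesssim L\Lambda^{-1/3}$, which proves (S10).

In Williamson form, the uncertainty relation reads $\gamma\ge\Omega^T\gamma^{-1}\Omega$. Together with (S10), it gives for $\lambda\le1$

$$
N_-(\lambda)\le\#\{\text{eigenvalues of }\gamma\text{ below }\lambda\}\le M(1/\lambda)\lesssim L\lambda^{1/3}.\tag{S11}
$$

Now let $B=\emptyset$ and $\lambda\ge1$. The form $q_\lambda$ is nonpositive on the intersection of the eigenspace $i\Omega=1$ with the spectral subspace $\gamma\le\lambda$. This intersection has dimension at least $N-M(\lambda)$, so $N_+-N\le M(\lambda)$.

After division by $L$, the integrands of (S8) and (S9) thus have integrable majorants independent of $L$. It suffices to find $\lim N_\pm(\lambda)/L$ for almost every $\lambda$.

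### C. Localized wave packets

Only a bounded range of frequencies occurs within the band. Call a frequency exceptional if it is zero, an endpoint of a channel, a point where some $|k_a|=\pi$, or a discontinuity of $G$ or $K$. There are finitely many of these. Fix a finite union $F$ of compact intervals that avoids them.

For bins $J_p=[p\delta,(p+1)\delta]\subset F$ and times $\tau_n=2\pi n/\delta$, introduce Hawking's wave packets [1],

$$
\hat\beta_\alpha=\delta^{-1/2}\int_{J_p}d\omega\,e^{i\omega\tau_n}\hat\beta_a(\omega),\qquad\alpha=(a,p,n).\tag{S12}
$$

Split $A$ and $B$ into intervals that each lie on one side of the horizon. Call $\alpha$ *resolved* if two conditions hold:

- $|k_a|<\pi$ on $J_p$;
- the $\delta L$-neighbourhood of $v_a(J_p)\tau_n$ lies in one of these intervals, $I_\alpha$, on the side of $a$.

There are $O(L)$ resolved packets. They are outgoing for $n>0$ and incoming for $n<0$.

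**Lemma.** *At fixed $F$ and $\delta$, there are linear combinations $\hat\beta_\alpha'$ of the pixel variables in $I_\alpha$ such that*

$$
\sum_{\alpha\ \rm resolved}\|\hat\beta'_\alpha-\hat\beta_\alpha\|^2=o(L).\tag{S13}
$$

*Proof.* Inverting (1) for $0<|k|<\pi$ gives

$$
\hat b_\sigma(k)=\frac1{\sqrt{4\pi}}\sum_je^{-ikj}\left(\frac{s_\sigma^{1/2}}{e^{ik}-1},\ i\,s_\sigma^{-1/2}\right)\cdot\hat Y_j^\sigma .
$$

Hence $\hat\beta_\alpha=\sum_jh_{\alpha j}\cdot\hat Y^\sigma_j$, where

$$
h_{\alpha j}=\delta^{-1/2}\int_{J_p}d\omega\;m_a(\omega)\,e^{i(\omega\tau_n-\varsigma_ak_aj)}
$$

and the vector $m_a$ is smooth on $F$. Let $I'_\alpha=\{j:\ j,j+1\in I_\alpha\}$, and define $\hat\beta'_\alpha=\sum_{j\in I'_\alpha}h_{\alpha j}\cdot\hat Y_j$. Then

$$
\hat\beta_\alpha'-\hat\beta_\alpha=-\sum_{j\notin I_\alpha'}h_{\alpha j}\cdot\hat Y_j^\sigma+\sum_{j\in I_\alpha'}h_{\alpha j}\cdot(\hat Y_j-\hat Y_j^\sigma).\tag{S14}
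$$

For $j\notin I'_\alpha$, the distance $d_j$ from $j$ to $v_a(J_p)\tau_n$ is at least $\delta L-1$. The phase in $h_{\alpha j}$ has derivative $\tau_n-j/v_a$, of modulus $\gtrsim d_j$. Its second derivative is $O(|j|)=O(d_j)$. One integration by parts gives $|h_{\alpha j}|\lesssim1/d_j$. By (S6), the first term of (S14) has squared norm $O(1/L)$, so its total contribution is $O(1)$.

For fixed $a$ and $p$, the map from a sequence $(y_j)$ to $(\sum_jh_{\alpha j}\cdot y_j)_n$ consists of a Fourier transform, a bounded multiplication, and a Fourier expansion on $J_p$. The matrix $h$ is therefore bounded on $\ell^2$, uniformly in $L$. For each interval $I$, the second terms of (S14) thus contribute

$$\lesssim\sum_{j\in I}\|\hat Y_j-\hat Y_j^\sigma\|^2,$$

which is $o(L)$ by (S6). ∎

### D. Counting positive and negative directions

Fix $\lambda$. For a coefficient vector $y=(y_\alpha,\tilde y_\alpha)$, let

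$$\hat X=\sum_{\alpha\ \rm resolved}\big(y_\alpha\hat\beta_\alpha+\tilde y_\alpha\hat\beta_\alpha^\dagger\big).$$

Split it into $\hat X_A+\hat X_B$ according to the location of $I_\alpha$. Define $\hat X'$ in the same way from the $\hat\beta_\alpha'$. Inserting these in (S7) gives two forms, $Q(y)$ and $Q'(y)$.

The form $Q'$ is a pullback of $q_\lambda$. It therefore has at most $N_+$ positive and $N_-$ negative eigenvalues.

By the Lemma, the nonnegative form $\|\hat X_A'-\hat X_A\|^2+\|\hat X_B'-\hat X_B\|^2$ has trace $o(L)$. It is thus at most $\delta^2|y|^2$ on a subspace of codimension $o(L)$.

The Cauchy–Schwarz inequality gives $|[\hat X,\hat Z^\dagger]|\le\|\hat X\|\,\|\hat Z\|$ for operators linear in the field. Also $\|\hat X_{A}\|,\|\hat X_{B}\|\lesssim|y|$ uniformly in $\delta$, because $G$ is bounded on $F$. On that subspace we conclude that $|Q'-Q|\le O(\delta)|y|^2$.

Next replace $G$ and $K$ in each bin by their values at its centre, and call the resulting form $Q_0$. The functions in (S12) are orthonormal, and $G$ and $K$ are uniformly continuous on $F$. Hence

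$$
|Q'(y)-Q_0(y)|\le\eta(\delta)\,|y|^2\tag{S15}
$$

on a subspace of codimension $o(L)$. Here $\eta(\delta)$ is independent of $L$ and tends to zero with $\delta$.

By orthonormality, $Q_0$ is a direct sum over the cells $(p,n)$, each of which has area $2\pi$ in the $(\omega,\tau)$ plane. A cell contains only outgoing or only incoming packets. Its block is therefore the form (S7) of a few-mode Gaussian state. The min–max principle gives

$$
N_\pm(\lambda)\ge\sum_{p,n}\#\{\text{eigenvalues of }\pm Q_0^{(p,n)}\text{ above }\eta(\delta)\}-o(L).\tag{S16}
$$

For almost every $(\omega,\tau/L)$ with $\omega\in F$, none of the points $v_a(\omega)\tau$ is an endpoint of an interval. For small $\delta$, and then large $L$, the resolved channels of the corresponding cell are exactly $A_{\omega\tau}$ and $B_{\omega\tau}$. Its block tends to $q_\lambda^{\omega\tau}$ as $\delta\to0$.

Apply Fatou's lemma as $L\to\infty$ and again as $\delta\to0$. Then let $F$ exhaust the nonexceptional frequencies. The result is

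$$
\liminf_{L\to\infty}\frac{N_\pm(\lambda)}L\ge\mu_\pm(\lambda):=\frac1L\int\frac{d\omega\,d\tau}{2\pi}\,N_\pm[q_\lambda^{\omega\tau}],\tag{S17}
$$

where $\mu_\pm$ does not depend on $L$.

In each channel, the substitution $x=v_a\tau$ gives $d\omega\,d\tau=|dk\,dx|$. The channels on each side tile $(-\pi,\pi)$. Hence

$$
\int\frac{d\omega\,d\tau}{2\pi}\,\dim q_\lambda^{\omega\tau}=2L(|\mathsf A|+|\mathsf B|)=2N+O(1).
$$

Each block is singular for only finitely many $\lambda$, and the nonempty blocks occupy a set of finite measure. For all but countably many $\lambda$, the blocks are thus nonsingular almost everywhere. For these values $\mu_++\mu_-=\lim 2N/L$.

On the other hand, $N_++N_-\le2N$. Both inequalities in (S17) must therefore be saturated, and $N_\pm/L\to\mu_\pm$.

Section II.B now allows dominated convergence in (S8) and (S9). Exchanging the $\lambda$ integral with the $(\omega,\tau)$ integral gives (5) and its entropy version. ∎

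### E. Conformal model with slowly decaying tails

The fields $\hat Y^\pm$ and condition (ii) were used only in the Lemma. We prove it directly for the conformal model.

Let $t_a(x)$ equal $-u(x)$ for H and P, and $-v(x)$ for the other channels, on the slice $t=0$. Then $t_a'\to1/v_a$ far from the horizon. Each packet has the form

$$
\hat\beta_\alpha=\int dx\;g\big(t_a(x)-\tau_n\big)\,\hat j(x),
$$

where $\hat j$ is the relevant current and $g$ depends only on $(a,p)$. For H and P the integral runs over the corresponding half-line. The Fourier transform of $g$ is supported on $J_p$ or $-J_p$ and is smooth there.

Define $x_n$ by $t_a(x_n)=\tau_n$. Resolved packets have $|\tau_n|$ of order $L$, so $x_n=v_a\tau_n+o(L)$ uniformly.

Choose a smooth, compactly supported $\tilde g$ with $|g-\tilde g|_1<\zeta$, and make three replacements.

1. Replace $g$ by $\tilde g$. The error in norm is $O(\zeta)$, because the current is stationary in $t_a$ with spectrum $\lesssim\omega\coth(\pi\omega/\kappa)$.
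2. Replace the argument by $(x-x_n)/v_a$. The test function changes by $o(1)$ in $|\cdot|_1$, so the error is $o(1)$ by Sec. I.A.
3. Replace $\tilde g$ by $g$ again. The error is $O(\zeta)$ by Sec. I.A.

The final test function lies within the Nyquist band. The operator is therefore a combination of the $\hat Y_j$, with coefficients $O(1/|j-x_n|)$ away from $x_n$. Truncating it to $I'_\alpha$ defines $\hat\beta_\alpha'$ and costs $O(L^{-1/2})$.

Since $\zeta$ is arbitrary, $\|\hat\beta'_\alpha-\hat\beta_\alpha\|\to0$ uniformly over the $O(L)$ resolved packets. This proves (S13).

## III. Evaluation of the volume term

### A. Vacuum input

Order the outgoing channels as (H, C, P). The scattering matrix $S$ preserves $K={\rm diag}(1,1,-1)$, so

$$G=SS^\dagger=K+2\,\mathbf s\,\mathbf s^\dagger,$$

where $\mathbf s$ is the third column of $S$. Its squared components are $n_{\rm H}$, $n_{\rm C}$ and $1+n_{\rm P}$. The relation $\mathbf s^\dagger K\mathbf s=-1$ gives $n_{\rm P}=n_{\rm H}+n_{\rm C}$.

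The state is pure. One mode and the other two are therefore locally equivalent to a two-mode squeezed vacuum, whose negativity is $2\,{\rm arsinh}\sqrt{n_a}$.

For the pair $(a,{\rm P})$, the form (S7) splits into $G\pm\lambda$, with

$$
G=\begin{pmatrix}1+2n_a&2\sqrt{n_a(1+n_{\rm P})}\\ 2\sqrt{n_a(1+n_{\rm P})}&1+2n_{\rm P}\end{pmatrix}
$$

up to phases. The smaller eigenvalue of this matrix is the bracket in (7).

Any set of positive-energy channels has $G\ge1$ at every temperature, so $q_\lambda>0$ for $\lambda<1$. This gives $E_{\rm H|C}=0$ and the vanishing of the integrand above $\omega_{\max}$.

Equation (6) follows from

$$
\int_{\omega_1}^\infty\frac{d\omega}{2\pi}\ln\coth\frac{\pi\omega}{2\kappa}=\frac{\kappa}{\pi^2}\,\chi_2\big(e^{-\pi\omega_1/\kappa}\big),\qquad\chi_2(1)=\frac{\pi^2}8,\tag{S18}
$$

which is obtained by expanding the logarithm.

For (9), let $n_a=\bar n\sin^2\vartheta$ and substitute $\bar n=y^2$. The rate of $a$ against the other two modes is

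$$
R(\vartheta)=\frac{\kappa}{\pi^2}\int_0^\infty\frac{{\rm arsinh}(y\sin\vartheta)}{y(1+y^2)}\,dy .
$$

Its derivative is

$$
R'(\vartheta)=\frac{\kappa}{\pi^2}\int_0^\infty\frac{\cos\vartheta\,dy}{(1+y^2)\sqrt{1+y^2\sin^2\vartheta}}=\frac{\kappa}{\pi^2}\left(\frac\pi2-\vartheta\right).
$$

Since $R(0)=0$, we find $R=\kappa\vartheta(\pi-\vartheta)/2\pi^2$. Taking $\vartheta=\pi/2-\phi$ for H and $\vartheta=\phi$ for C gives (9).

### B. Geometry of the bipartition

Assume $|v_{\rm C}|\ge v_{\rm H}$, so that $\tau_{\rm C}\le\tau_*$. For $\tau>0$, both regions contain a channel only in the following cases.

| Range of $\tau$ | In $A$ | In $B$ |
|---|---|---|
| $x/v_{\rm C}<\tau<\min(\tau_x,\tau_{\rm C})$, for $x<0$ | C | H, P |
| $\tau_x<\tau<\tau_{\rm C}$ | P, C | H |
| $\max(\tau_x,\tau_{\rm C})<\tau<\tau_*$ | P | H |

Inserting these ranges in (5) gives (8). For $B=[x,0]$, only the first row contributes, with H removed.

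### C. Thermal bounds

Interior scattering acts within the party PC and leaves $E_{\rm H|PC}$ unchanged. We may therefore take $A=\{\hat p,\hat e'\}$ and $B=\{\hat b_{\rm H}\}$.

Increasing $n_{\rm in}$ adds a nonnegative term to $q_\lambda$ and cannot increase $N_-$. Hence

$$
E_{\rm H|P}\le E_{\rm H|PC}\le2\,{\rm arsinh}\sqrt{\Gamma\bar n}\le\ln\coth\frac{\pi\omega}{2\kappa}.\tag{S19}
$$

With (S18), this proves the upper bound in (10).

For the lower bound, restrict $q_\lambda$ to the operators $y_1\hat d^\dagger+y_2\hat p$. These contain no thermal noise, and by (S4)

$$\hat d=\sqrt\Gamma\,\hat b_{\rm H}+\sqrt{1-\Gamma}\,\hat e'.$$

With $g=2\Gamma-1$, Eqs. (S2) and (S7) give the restricted matrix

$$
\begin{pmatrix}\nu-\lambda g&\sqrt{\nu^2-1}\\ \sqrt{\nu^2-1}&\nu-\lambda\end{pmatrix},\qquad
\det=1+g\lambda^2-\nu\lambda(1+g).\tag{S20}
$$

This matrix decreases as $g$ increases, and $g\ge g_0:=2\Gamma_0-1$ by (S3). It therefore has a negative direction whenever its determinant at $g_0$ is negative. Using $e^{2\pi\omega/\kappa}=(\nu+1)/(\nu-1)$, this condition becomes

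$$
\omega<\omega_\lambda:=\frac{\kappa}{2\pi}\ln\frac{(1+\lambda)(1+g_0\lambda)}{(1-\lambda)(1-g_0\lambda)} .
$$

Equation (S8) then gives

$$
R_{\rm H|PC}\ge\int_0^1\frac{d\lambda}{\lambda}\,\frac{\omega_\lambda}{2\pi}=\frac{\kappa}{2\pi^2}\big[\chi_2(1)+\chi_2(g_0)\big],
$$

which is the lower bound in (10).

As $n_{\rm in}\to\infty$, the form diverges positively on every direction containing $\hat e$ or $\hat e^\dagger$. For almost every $\lambda$, its negative index thus tends to that of its restriction to the remaining directions. That restriction consists of (S20) and the same matrix with $\lambda\to-\lambda$, which is positive. For constant $\Gamma=\Gamma_0$ the lower bound is therefore attained, by dominated convergence with (S19).

For $v_0/c_R=3/4$ we have $g_0=47/49$. Landen's identity gives

$$
\chi_2(1)-\chi_2\!\left(\tfrac{47}{49}\right)=\chi_2\!\left(\tfrac1{48}\right)+\tfrac12\ln\tfrac{49}{47}\,\ln48<0.102 .
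$$

The relative loss from $\kappa/8$ is thus below $4(0.102)/\pi^2<0.042$.

Finally, suppose that $\Gamma$ is constant and there is no interior scattering. The pair (H, P) then has

$$\det(G-1)=4\bar n\,[(1-\Gamma)n_{\rm in}-\Gamma].$$

Its negativity vanishes for $\omega\le T\ln(1/\Gamma)$, a threshold of the kind studied in [7]. Applying (S19) and (S18) above this frequency gives (11).

## IV. Comments on the continuum limit

The conformal model admits an independent check that uses no lattice. Separate $A$ and $B$ by a fixed gap $d$, and assign to each region the algebra of its two chiral currents. Since the state is a product of chiral vacua, $\mathcal E_N=\mathcal E_{\rm ch}(\Lambda_U)+\mathcal E_{\rm ch}(\Lambda_v)$, where

$$
\Lambda_W=\ln\frac{[W(x+d)-W(-L/2)]\,[W(L/2)-W(x)]}{[W(x+d)-W(x)]\,[W(L/2)-W(-L/2)]}.
$$

The replica calculation of [21] gives $\mathcal E_{\rm ch}(\Lambda)=\Lambda/8-\frac12\ln\Lambda+\dots$ for large $\Lambda$.

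We have $\ln|U(x)|=\kappa\tau_x+o(|x|)$ at large $|x|$. Consequently $\Lambda_U=\kappa(\tau_*-\tau_x)_++o(L)$, while $\Lambda_v=O(\ln L)$. The volume term is $\frac\kappa8(\tau_*-\tau_x)_+$, in agreement with the $\epsilon\to0$ limit of (6). This check is not used in any of the proofs above.
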